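\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tc}{\,|\,}
\newcommand{\e}{\varepsilon}

\title{The maximum entropy method and the iterated Copy Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two methods for proving non-Shannon information inequalities, the Copy Lemma and the maximum entropy method. The second contains the first, and Csirmaz has asked whether it is stronger. We show that the two methods, when iterated, define the same outer bound on the entropy region for any number of variables. Every maximum entropy inequality follows, up to an error $O(1/T)$, from $O(T)$ applications of the Copy Lemma. The proof uses a recombination dynamics on polymatroids, along which the total rank grows at the rate at which the Markov property fails. We also show that random binning does not improve on the Copy Lemma at any finite depth, and that the common outer bound is closed under the Ahlswede--K\"orner and double Markov rules. We do not decide whether the error term can always be removed after finitely many steps.
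\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Linear inequalities for Shannon entropy are a standard tool for proving impossibility results in network coding and secret sharing. Zhang and Yeung \cite{ZY} discovered that they do not all follow from monotonicity and submodularity. Their proof enlarges a family of random variables by a conditionally independent copy of some of its members, and applies the basic inequalities to the larger family. This step, now called the Copy Lemma, can be iterated. It has produced hundreds of inequalities and several infinite families \cite{DFZ,MatInf,CsBook}, as well as improved bounds in applications \cite{GR}.

Csirmaz \cite{CsExp} has formulated a more general method; see also \cite{CsDual,CC}. One prescribes some marginals of a large family of variables, takes the joint law of maximal entropy with these marginals, and uses the conditional independence relations that this law must satisfy. The Copy Lemma is a case with two prescribed marginals. When the marginals overlap in a cyclic pattern, the maximizer satisfies several independence relations at once, whereas a copy step creates one relation and may destroy the earlier ones. Whether the maximum entropy method is stronger than the iterated Copy Lemma is left open in \cite{CsExp}. The corresponding comparison for the Ahlswede--K\"orner method of \cite{MMRV} was carried out by Kaced \cite{Kaced} and refined in \cite{CsExp}.

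In this paper we prove that the maximum entropy method excludes no polymatroid that the iterated Copy Lemma does not exclude, and we bound the number of copy steps needed to approximate its inequalities. We then show that the same holds if symmetrization, random binning, the Ahlswede--K\"orner lemma and the double Markov property are also allowed, in any order. The rest of the introduction sets up the two methods and states the theorems.

\subsection{Entropy functions and polymatroids}
All ground sets are finite, and $AB$ stands for $A\cup B$. A \emph{polymatroid} on $N$ is a nondecreasing submodular function $f:2^N\to\bbR$ with $f(\emptyset)=0$. We write
\[
f(A\tc C)=f(AC)-f(C),\qquad f(A;B\tc C)=f(A\tc C)-f(A\tc BC),
\]
and omit $C$ when it is empty. These quantities are nonnegative and obey the usual chain rules. The main example is the \emph{entropy function} $f(A)=H(\xi_i,\,i\in A)$ of finitely valued random variables $(\xi_i)_{i\in N}$. An \emph{information inequality} is an inequality $\ell(f)\geq0$, with $\ell$ linear, that holds for all entropy functions on $N$.

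Given a map $\varphi:M\to2^N$, put $\varphi(A)=\bigcup_{v\in A}\varphi(v)$ for $A\subset M$. The \emph{pull-back} $f\circ\varphi$ is a polymatroid on $M$. This operation covers deleting, renaming, duplicating and grouping variables.

\subsection{The Copy Lemma}
Let $D\subset N$. The \emph{double} of $N$ over $D$ is the set $N\cup N'$, where $i\mapsto i'$ is a bijection from $N$ to $N'$ that fixes $D$ pointwise, and $N\cap N'=D$.

\begin{definition}\label{def:copy}
A \emph{copy} of $f$ over $D$ is a polymatroid $h$ on the double of $N$ over $D$ such that
\[
h(A)=h(A')=f(A)\quad\text{for all }A\subset N,\qquad h(N;N'\tc D)=0.
\]
Given the first condition, the second is equivalent to $h(NN')=2f(N)-f(D)$.
\end{definition}

The Copy Lemma says that an entropy function has a copy over every $D$ which is again an entropy function. It is obtained by resampling the variables outside $D$ conditionally on those in $D$.

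A \emph{copy program} of length $m$ on $N=N_0$ is a sequence of sets $D_t\subset N_{t-1}$, $t=1,\dots,m$, where $N_t$ is the double of $N_{t-1}$ over $D_t$. A polymatroid $f=f_0$ \emph{passes} the program if there are $f_1,\dots,f_m$ such that $f_t$ is a copy of $f_{t-1}$ over $D_t$ for each $t$. The polymatroids that pass a given program form a polyhedral cone containing the entropy functions. A linear inequality valid on such a cone is called a \emph{copy inequality}, and we say that the program proves it.

\begin{definition}\label{def:S}
Let $\cS_0$ be the family of all polymatroids. A polymatroid $f$ on $N$ belongs to $\cS_{T+1}$ if for every $D\subset N$ it has a copy over $D$ in $\cS_T$. We set $\cS_\infty=\bigcap_{T\geq0}\cS_T$, and write $\cS_T(N)$ for the members of $\cS_T$ with ground set $N$.
\end{definition}

The members of $\cS_1$ are the self-adhesive polymatroids of Mat\'u\v s \cite{MatAdh}; see \cite{MC,BBS} for iterations of this notion. We check in Section~\ref{sec:programs} that an inequality is a copy inequality if and only if it holds on $\cS_T(N)$ for some finite $T$. Thus $\cS_\infty(N)$ is the outer bound on the entropy region cut out by all copy inequalities.

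\subsection{The maximum entropy method}
We place no restriction on the family of prescribed marginals.

\begin{definition}\label{def:scheme}
A \emph{scheme} over $N$ consists of a set $M$, a map $\varphi:M\to2^N$ and a family $\cF$ of subsets of $M$ that covers $M$. A \emph{lift} of $f$ is a polymatroid $g$ on $M$ such that
\[
g(A)=f(\varphi(A))\qquad\text{whenever }A\subset F\in\cF.
\]
A \emph{separation} is a partition $s=(X,Y,D)$ of $M$, with empty parts allowed, such that no member of $\cF$ meets both $X$ and $Y$. Its \emph{defect} is $\Delta_g(s)=g(X;Y\tc D)$. A lift is \emph{Markov} if all defects vanish.
\end{definition}

Every entropy function has a Markov lift. Indeed, consider the laws of $(\eta_v)_{v\in M}$ under which $(\eta_v)_{v\in F}$ is distributed as $(\xi_{\varphi(v)})_{v\in F}$ for each $F\in\cF$. They form a nonempty compact set. Given a separation, making $\eta_X$ and $\eta_Y$ conditionally independent given $\eta_D$ preserves the prescribed marginals and increases the entropy by $I(\eta_X;\eta_Y\tc\eta_D)$. Hence the law of maximal entropy has no defects.

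A linear inequality that holds for all polymatroids having a Markov lift in a given scheme is called a \emph{maximum entropy inequality}. Two examples are worth keeping in mind.
\begin{enumerate}[1)]
\item \emph{Two marginals.} If $M$ is the double of $N$ over $D$, $\varphi(i)=\varphi(i')=\{i\}$ and $\cF=\{N,N'\}$, then the Markov lifts are the copies over $D$.
\item \emph{The four-cycle.} Let $M$ be partitioned into four blocks $X_1,\dots,X_4$, and let $\cF=\{X_1X_2,X_2X_3,X_3X_4,X_4X_1\}$. A lift is Markov if
\[
g(X_1;X_3\tc X_2X_4)=g(X_2;X_4\tc X_1X_3)=0.
\]
A copy step can enforce either relation, but in doing so it changes the marginals that enter the other one.
\end{enumerate}

\subsection{Comparison of the two methods}
Our first main result shows that the Copy Lemma recovers every maximum entropy inequality to any prescribed accuracy.

\begin{theorem}\label{th:main}
Let $\ell\geq0$ be a maximum entropy inequality for a scheme $(M,\varphi,\cF)$ over $N$. There is a constant $C$ such that, for every integer $T\geq1$,
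\begin{equation}\label{eq:main}
\ell(f)+\frac CT\,f(N)\geq0
\end{equation}
is a copy inequality. It is proved by a program of length $(2|M|+1)T$ that depends only on the scheme and on $T$. In particular, $\ell\geq0$ on $\cS_\infty(N)$.
\end{theorem}

To iterate the method one needs to know that the lift itself can be copied and lifted again. One may also wish to use its maximality, or its symmetry as in \cite{CsBook,GR}. A \emph{symmetry} of $f$ in a scheme is a permutation $\gamma$ of $M$ that maps $\cF$ onto itself and satisfies $f(\varphi(\gamma A))=f(\varphi(A))$ whenever $A\subset F\in\cF$.

\begin{theorem}\label{th:maxent}
Let $f\in\cS_\infty(N)$ and fix a scheme over $N$. Among the lifts $g$ of $f$ that belong to $\cS_\infty(M)$ there is one that maximizes $g(M)$. Every such maximizer is Markov, and one of them is invariant under all symmetries of $f$.
\end{theorem}

Consequently, a polymatroid that has no Markov lift in some scheme fails some finite copy program.

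\begin{remark}\label{rem:exact}
These theorems answer the question of \cite{CsExp} at the level of outer bounds: every maximum entropy inequality is implied by the copy inequalities. The implication may use infinitely many of them. We do not know whether the error term in \eqref{eq:main} can always be dropped, that is, whether every maximum entropy inequality is proved exactly by a single finite program. No limit is needed for the schemes used in \cite{CC}, whose pieces can be attached one at a time by copying over a common set.
\end{remark}

\subsection{Random binning}
A second source of constructions is to take many independent samples of a family of variables and to hash some of them. Mat\'u\v s \cite{MatTwo} used this to show that limits of entropy functions are closed under convolution with modular polymatroids; see \cite{MC} for related operations. We treat these operations together.

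Let $w=(w_R)$ be nonnegative weights indexed by the nonempty subsets of $N$, and set
\begin{equation}\label{eq:bin}
\delta(K)=f(K)-\sum_{R\subset K}w_R,\qquad f^w(A)=\min_{A\subset K\subset N}\delta(K).
\end{equation}
If $\delta\geq0$ we call $f^w$ a \emph{binning} of $f$. Informally, a random constraint of rate $w_R$ is imposed on the variables in $R$. Our second main result is that this operation costs no copy steps.

\begin{theorem}\label{th:bin}
For every $T\in\{0,1,\dots,\infty\}$, every binning of a member of $\cS_T$ belongs to $\cS_T$.
\end{theorem}

\begin{corollary}\label{cor:bin}
Let $f\in\cS_T(N)$ and $Z\subset N$. The following polymatroids belong to $\cS_T$.
\begin{enumerate}[(i)]
\item The contraction $A\mapsto f(A\tc Z)$.
\item The tightening $A\mapsto\min\{f(A),f(Ai)-\alpha\}$, for $i\in N$ and $0\leq\alpha\leq f(i)$.
\item The principal extension of $f$ by a new point $z$, given for $t\geq0$ by
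$g(Az)=\min\{f(A)+t,f(AZ)\}$.
\item The convolution $A\mapsto\min_{B\subset A}\{f(B)+\sum_{i\in A\setminus B}t_i\}$, for $t_i\geq0$.
\end{enumerate}
\end{corollary}

The compatibility of tightening with one copy step was studied in \cite[Section~5]{MC}. The proof of Theorem~\ref{th:bin} adapts the amalgamation argument of Hrushovski's predimension construction \cite{Hru}.

\subsection{A common outer bound}
Two further rules add a new point $z$ to a polymatroid $f$ on $N$. An \emph{Ahlswede--K\"orner extension} for $X,Z\subset N$ is an extension $g$ of $f$ to $Nz$ such that
\begin{equation}\label{eq:AK}
g(z\tc X)=0,\qquad g(A\tc z)=f(A\tc Z)\quad\text{for all }A\subset X;
\end{equation}
see \cite{MMRV,BBFP}. If $f(A;B\tc C)=f(A;C\tc B)=0$, a \emph{double Markov extension} for $A,B,C$ is an extension $g$ such that
\begin{equation}\label{eq:DM}
g(z\tc B)=g(z\tc C)=0,\qquad g(A;BC\tc z)=0.
\end{equation}
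For random variables, $z$ is the common part of $B$ and $C$; see \cite{CK}.

\begin{theorem}\label{th:all}
Every member of $\cS_\infty$ has copies, Markov lifts, Ahlswede--K\"orner extensions and double Markov extensions in $\cS_\infty$, and its pull-backs and binnings belong to $\cS_\infty$. Hence every inequality, conditional or not, that is derived from these rules and the polymatroid axioms holds on $\cS_\infty$. If $\ell\geq0$ is such an unconditional inequality on $N$, then $\ell(f)+\e f(N)\geq0$ is a copy inequality for every $\e>0$.
\end{theorem}

For instance, consider the linear programming bounds on the information ratio of a secret sharing scheme \cite{GR,BBFP}. Every bound obtained by combining the rules above is approached arbitrarily closely by bounds that use only the Copy Lemma; see Corollary~\ref{cor:LP}. For the double Markov rule the passage to the limit cannot be avoided; see Remark~\ref{rem:limit}.

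We make no claim that $\cS_\infty$ is the closure of the entropy region. The recent undecidability theorem for information inequalities \cite{Undec} implies that some information inequality is not a copy inequality, but it does not compare the two methods.

\subsection{Organization of the paper}
Section~\ref{sec:programs} collects the basic properties of copy programs and of the cones $\cS_T$. In Section~\ref{sec:rec} we introduce recombinations of polymatroids and prove Theorems~\ref{th:main} and~\ref{th:maxent}. Section~\ref{sec:bin} contains the proofs of Theorem~\ref{th:bin}, Corollary~\ref{cor:bin} and Theorem~\ref{th:all}.

\section{Copy programs and self-adhesive polymatroids}\label{sec:programs}

\subsection{Pull-backs}
We first observe that pull-backs can be inserted in a program at no cost.

\begin{lemma}\label{lem:pull}
Let $f$ be a polymatroid on $N$, let $\varphi:M\to2^N$ and $D\subset M$. If $h$ is a copy of $f$ over $\varphi(D)$, then a pull-back of $h$ is a copy of $f\circ\varphi$ over $D$. Consequently, for every program on $M$ there is a program on $N$ of the same length such that $f\circ\varphi$ passes the former whenever $f$ passes the latter.
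\end{lemma}

\begin{proof}
Extend $\varphi$ to the double of $M$ over $D$ by $\varphi(v')=\varphi(v)'$. This is consistent, since for $v\in D$ the set $\varphi(v)\subset\varphi(D)$ is fixed by $i\mapsto i'$. The polymatroid $h\circ\varphi$ takes the value $f(\varphi(A))$ on both $A$ and $A'$, and
\[
(h\circ\varphi)(M;M'\tc D)\leq h(N;N'\tc\varphi(D))=0.
\]
This proves the first claim. The extended map does not depend on $f$ or $h$, so the second claim follows by induction on the length.
\end{proof}

\subsection{The cones $\cS_T$}
The next proposition relates Definition~\ref{def:S} to copy programs.

\begin{proposition}\label{prop:S}
\begin{enumerate}[(i)]
\item For $T<\infty$, $\cS_T(N)$ is a polyhedral cone containing the entropy functions, and $\cS_{T+1}\subset\cS_T$. Each family $\cS_T$, $T\leq\infty$, is closed under pull-backs.
\item Every member of $\cS_T$ passes all programs of length at most $T$. Conversely, for each $N$ and $T<\infty$ there is a program on $N$ that is passed only by members of $\cS_T(N)$.
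\item Every $f\in\cS_\infty(N)$ has a copy in $\cS_\infty$ over every $D\subset N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The statements in (i) follow by induction on $T$, for all ground sets at once. Indeed, $\cS_{T+1}(N)$ is a finite intersection of projections of polyhedral cones. It contains the entropy functions by the Copy Lemma, and closure under pull-backs follows from Lemma~\ref{lem:pull}.

The first statement in (ii) is immediate. For the converse we prove the following by induction on $T$: whenever $N\subset L$, there is a program on $L$ such that every $h$ passing it restricts to a member of $\cS_T(N)$. For $T=0$ take the empty program. To go from $T$ to $T+1$, run through the subsets $D$ of $N$. For each of them, double the current ground set over $D$, and then append the program given by the induction hypothesis for the subset $NN'$ of this double. Each polymatroid in a chain of copies extends the previous ones. Thus for each $D$ the restriction to $NN'$ is a copy of $h|_N$ over $D$, and it lies in $\cS_T$.

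For (iii), the copies of $f$ over $D$ that lie in $\cS_T$ form a nonempty closed set. This set is bounded, since its members take values in $[0,2f(N)]$. These compact sets decrease with $T$, so they have a common point.
\end{proof}

In particular, $\cS_\infty(N)$ is a closed convex cone, and the copy inequalities are exactly the linear inequalities that hold on $\cS_T(N)$ for some finite $T$. We shall also use the following form of linear programming duality.

\begin{lemma}\label{lem:penalty}
Let $P$ be a polyhedral cone and let $\sigma,\ell$ be linear forms. Suppose that $\sigma\geq0$ on $P$ and $\ell\geq0$ on $P\cap\{\sigma=0\}$. Then $\ell+c\,\sigma\geq0$ on $P$ for some $c\geq0$.
\end{lemma}

\begin{proof}
It suffices to check the inequality on a finite set of generators of $P$. It holds for every $c$ on the generators with $\sigma=0$, and for all large $c$ on the others.
\end{proof}

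\section{Recombinations and Markov lifts}\label{sec:rec}

For a law $p$, imposing one conditional independence amounts to the map $p\mapsto p_{XD}\,p_{YD}/p_D$. When $D=\emptyset$ this is the recombination map of population genetics \cite{Gei}, whose entropy production is studied in \cite{CS}. For Gaussian laws, applying such maps cyclically is a classical way to compute the maximum entropy law \cite{SK}. We use the same dynamics on polymatroids. Here a step is not uniquely determined and there is no reason for the iterates to converge. We shall only need that the total rank increases and stays bounded.

\subsection{A single recombination}
Let $g$ be a polymatroid on $M$, let $(X,Y,D)$ be a partition of $M$, and let $h$ be a copy of $g$ over $D$. We call the pull-back
\[
\tilde g(A)=h\big((A\setminus Y)\cup(A\cap Y)'\big),\qquad A\subset M,
\]
a \emph{recombination} of $g$ along $(X,Y,D)$. This is the conditional independence rule of Li \cite{Li}, who noted its equivalence with the Copy Lemma.

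\begin{lemma}\label{lem:rec}
A recombination $\tilde g$ agrees with $g$ on the subsets of $XD$ and on the subsets of $YD$, and it satisfies
\begin{equation}\label{eq:prod}
\tilde g(X;Y\tc D)=0,\qquad \tilde g(M)=g(M)+g(X;Y\tc D).
\end{equation}
If $g\in\cS_\infty$, then $\tilde g$ can be chosen in $\cS_\infty$.
\end{lemma}

\begin{proof}
If $A\subset XD$ then $\tilde g(A)=h(A)=g(A)$, and if $A\subset YD$ then $\tilde g(A)=h(A')=g(A)$. Moreover,
$\tilde g(X;Y\tc D)=h(X;Y'\tc D)\leq h(M;M'\tc D)=0$. It follows that
\[
\tilde g(M)=g(XD)+g(YD)-g(D)=g(M)+g(X;Y\tc D).
\]
The last claim follows from Proposition~\ref{prop:S}(i) and (iii).
\end{proof}

Now fix a scheme $(M,\varphi,\cF)$ over $N$. The pull-back $f\circ\varphi$ is a lift of $f$. Since $\cF$ covers $M$, every lift satisfies
\begin{equation}\label{eq:bound}
0\leq g(M)\leq\sum_{v\in M}g(v)=\sum_{v\in M}f(\varphi(v))\leq|M|\,f(N).
\end{equation}
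If $(X,Y,D)$ is a separation, each $F\in\cF$ is contained in $XD$ or in $YD$. Hence a recombination of a lift along a separation is again a lift.

\subsection{Proof of Theorem~\ref{th:maxent}}
Let $\cK$ be the set of lifts of $f$ that belong to $\cS_\infty(M)$. It is closed and convex, it contains $f\circ\varphi$, and it is bounded by \eqref{eq:bound}. Thus some $g\in\cK$ maximizes $g(M)$.

Let $g$ be any maximizer and let $s$ be a separation. By Lemma~\ref{lem:rec} there is $\tilde g\in\cK$ with $\tilde g(M)=g(M)+\Delta_g(s)$. Maximality forces $\Delta_g(s)=0$, so $g$ is Markov.

The symmetries of $f$ form a finite group. If $\gamma$ is a symmetry, then $A\mapsto g(\gamma A)$ is a lift of $f$. It is a pull-back of $g$, so it lies in $\cK$, and it has the same value on $M$. The average of these polymatroids over the group is an invariant maximizer. \qed

\subsection{Averaged recombinations}
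A copy program must be fixed before the polymatroid is known, so it cannot select a separation with a large defect. We therefore average over all separations. The average is realized by applying different recombinations to independent replicas, all in one copy step.

Put $k=2|M|$ and $J=2^k$. There are at most $3^{|M|}\leq J$ separations, so we can choose a list $s_j=(X_j,Y_j,D_j)$, $j\in[J]=\{1,\dots,J\}$, in which each of them appears at least once. Set
\[
\sigma(g)=\sum_{j=1}^J\Delta_g(s_j).
\]
Then $\sigma$ is linear and nonnegative on polymatroids, and a lift $g$ is Markov if and only if $\sigma(g)=0$.

\begin{lemma}\label{lem:round}
There is a fixed sequence of $k+1$ copy steps and some pull-backs, followed by division by $J$, with the following property. If it is applied to a lift $g$ of $f$, with any choice of the copies, then the result $\hat g$ is a lift of $f$ and
\begin{equation}\label{eq:round}
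\hat g(M)=g(M)+\frac1J\,\sigma(g).
\end{equation}
\end{lemma}

\begin{proof}
A copy over the empty set is necessarily the direct sum of two replicas. After $k$ such steps we have the polymatroid $G$ on $M\times[J]$ given by
\[
G\Big(\bigcup_{j}A_j\times\{j\}\Big)=\sum_{j}g(A_j).
\]
Put $X=\bigcup_jX_j\times\{j\}$, and define $Y$ and $D$ in the same way. Use the last copy step to form a recombination $\tilde G$ of $G$ along $(X,Y,D)$, and set
\[
\hat g(A)=\frac1J\,\tilde G(A\times[J]),\qquad A\subset M.
\]
By \eqref{eq:prod},
\begin{equation}\label{eq:total}
\tilde G(M\times[J])=\sum_{j}\big(g(M)+\Delta_g(s_j)\big),
\end{equation}
which is \eqref{eq:round}.

It remains to show that $\hat g$ is a lift. Write $M_j=M\times\{j\}$. Since $\tilde G$ is submodular and agrees with $G$ on the subsets of $XD$ and of $YD$,
\[
\tilde G(M_j)\leq g(X_jD_j)+g(Y_jD_j)-g(D_j)=g(M)+\Delta_g(s_j).
\]
Comparison with \eqref{eq:total} gives $\sum_j\tilde G(M_j)\leq\tilde G(M\times[J])$, and the reverse inequality holds by subadditivity. Therefore $\tilde G(M_j;M_1\cdots M_{j-1})=0$ for every $j$, and so
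\[
\tilde G(A\times[J])=\sum_j\tilde G(A\times\{j\})\qquad\text{for all }A\subset M.
\]
If $A\subset F\in\cF$, then each $A\times\{j\}$ is contained in $XD$ or in $YD$, because $s_j$ is a separation. Every term in the sum then equals $g(A)$, and $\hat g(A)=g(A)=f(\varphi(A))$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
The pairs $(f,g)$ in which $f$ is a polymatroid on $N$ and $g$ is a lift of $f$ form a polyhedral cone. By assumption, $\ell(f)\geq0$ for all such pairs with $\sigma(g)=0$. Lemma~\ref{lem:penalty} gives a constant $c\geq0$ such that
\begin{equation}\label{eq:cert}
\ell(f)+c\,\sigma(g)\geq0\qquad\text{for every $f$ and every lift $g$ of $f$}.
\end{equation}

Start from $g_0=f\circ\varphi$ and apply the sequence of Lemma~\ref{lem:round} $T$ times. This procedure is fixed in advance. It consists of $(k+1)T$ copy steps, some pull-backs and some multiplications by positive constants. The polymatroids passing a program form a cone, so by Lemma~\ref{lem:pull} there is a program on $N$ of length $(k+1)T$ such that the procedure can be carried out for every $f$ that passes it.

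For such an $f$ we obtain lifts $g_0,\dots,g_T$ with $g_{t+1}(M)=g_t(M)+\sigma(g_t)/J$. By \eqref{eq:bound},
\[
\sum_{t=0}^{T-1}\sigma(g_t)=J\big(g_T(M)-g_0(M)\big)\leq J\,|M|\,f(N).
\]
Averaging \eqref{eq:cert} over $g=g_0,\dots,g_{T-1}$ gives \eqref{eq:main} with $C=c\,J\,|M|$. A member of $\cS_\infty(N)$ passes all programs, so the last statement follows by letting $T\to\infty$. \qed

\section{Random binning and common information}\label{sec:bin}

\subsection{Proof of Theorem~\ref{th:bin}}
It suffices to treat finite $T$. We argue by induction, for all ground sets and weights at once.

The function $K\mapsto\ind(R\subset K)$ is supermodular, so the function $\delta$ in \eqref{eq:bin} is submodular. If $K$ and $L$ attain the minimum in \eqref{eq:bin} for $A$ and $B$, then
\[
f^w(A)+f^w(B)\geq\delta(K\cup L)+\delta(K\cap L)\geq f^w(A\cup B)+f^w(A\cap B).
\]
Clearly $f^w$ is nondecreasing, and $f^w(\emptyset)=0$ because $\delta\geq0=\delta(\emptyset)$. This settles the case $T=0$.

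Suppose that the claim holds for $T$. Let $f\in\cS_{T+1}(N)$ and $D\subset N$. We must find a copy of $f^w$ over $D$ in $\cS_T$. Choose $E\supset D$ with $\delta(E)=f^w(D)$, so that
\begin{equation}\label{eq:closed}
\delta(K)\geq\delta(E)\qquad\text{for all }E\subset K\subset N.
\end{equation}
Let $h\in\cS_T$ be a copy of $f$ over $E$. On the double $NN'$ of $N$ over $E$ define weights by $\bar w_R=\bar w_{R'}=w_R$ for $R\subset N$, with all other weights equal to zero. A subset of $E$ thus carries its weight only once. Let
\[
\bar\delta(L)=h(L)-\sum_{R\subset L}\bar w_R,\qquad L\subset NN'.
\]
This function is submodular, and $\bar\delta(K)=\bar\delta(K')=\delta(K)$ for $K\subset N$.

For $K\subset N$ we have $h(K'\tc N)=h(K'\tc E)=f(K\tc E)$. A subset of $NK'$ with positive weight is contained in $N$ or in $(KE)'$, and it is contained in both exactly when it is a subset of $E$. Hence, using \eqref{eq:closed},
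\begin{equation}\label{eq:amalg}
\bar\delta(NK')=\delta(N)+\delta(KE)-\delta(E)\geq\delta(N).
\end{equation}
Every superset of $N$ in the double has the form $NK'$. By submodularity, every $L\subset NN'$ therefore satisfies
\[
\bar\delta(L)\geq\bar\delta(L\cap N)+\bar\delta(L\cup N)-\bar\delta(N)\geq\delta(L\cap N).
\]
This has two consequences. First, $\bar\delta\geq0$, so $h^{\bar w}$ is a binning of $h$, and $h^{\bar w}\in\cS_T$ by induction. Second, for $A\subset N$ the minimum defining $h^{\bar w}(A)$ is attained at a subset of $N$, so $h^{\bar w}(A)=f^w(A)$. Exchanging the roles of $N$ and $N'$ gives $h^{\bar w}(A')=f^w(A)$. Finally, the identity in \eqref{eq:amalg} with $K=N$ shows that
\[
h^{\bar w}(NN')=2\delta(N)-\delta(E)=2f^w(N)-f^w(D).
\]

Since $D\subset E$, the assignments $i\mapsto i$ and $i'\mapsto i'$ define a map from the double over $D$ onto the double over $E$. By the identities just proved, the pull-back of $h^{\bar w}$ along this map is a copy of $f^w$ over $D$. It lies in $\cS_T$ by Proposition~\ref{prop:S}(i). \qed

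\subsection{Proof of Corollary~\ref{cor:bin}}
For (i), we may assume $Z\neq\emptyset$ and use the single weight $w_Z=f(Z)$. Then $\delta\geq0$, and $f^w(A)=\min\{f(A),f(AZ)-f(Z)\}=f(A\tc Z)$. For (ii), use the single weight $w_{\{i\}}=\alpha$.

For (iii), consider the polymatroid $K\mapsto f(K\setminus z)+t\,\ind(z\in K)$ on $Nz$. It is the sum of a pull-back of $f$ and an entropy function, so it lies in $\cS_T$. With the single weight $w_{Zz}=t$ we have $\delta(K)\geq f(K\setminus z)\geq0$. The resulting binning equals $f(A)$ on $A\subset N$ and $\min\{f(A)+t,f(AZ)\}$ on $Az$.

For (iv), apply (iii) successively with $Z=\{i\}$ and $t=t_i$, for all $i\in N$, and restrict to the new points. \qed

\subsection{Proof of Theorem~\ref{th:all}}
Copies and pull-backs were treated in Proposition~\ref{prop:S}, Markov lifts in Theorem~\ref{th:maxent}, and binnings in Theorem~\ref{th:bin}. For the two remaining rules we use a special case of tightening. Let $g$ be a polymatroid on $Nz$ and put $\alpha=g(z\tc N)$. Since $g(z\tc A)\geq\alpha$ for all $A\subset N$, Corollary~\ref{cor:bin}(ii) shows that
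\begin{equation}\label{eq:down}
g^\downarrow(K)=g(K)-\alpha\,\ind(z\in K)
\end{equation}
belongs to $\cS_T$ whenever $g$ does. This operation changes neither the restriction to $N$ nor the function $A\mapsto g(A\tc z)$ on the subsets of $N$.

The first lemma is the iterated form of the reduction in \cite{Kaced,CsExp}.

\begin{lemma}\label{lem:AK}
If $f\in\cS_{T+1}(N)$, then for all $X,Z\subset N$ it has an Ahlswede--K\"orner extension in $\cS_T$. The same holds with $\cS_\infty$ in place of both families.
\end{lemma}

\begin{proof}
Let $h$ be a copy of $f$ over $X$ in $\cS_T$, or in $\cS_\infty$ in the second case. Let $g$ be its pull-back to $Nz$ under the map that is the identity on $N$ and sends $z$ to $Z'$. Then $g$ extends $f$, and $g(A\tc z)=h(A\tc Z')=f(A\tc Z)$ for $A\subset X$. Moreover, $h(Z';N\tc X)=0$ gives $g(z\tc N)=g(z\tc X)$. Thus $g^\downarrow$ satisfies \eqref{eq:AK}.
\end{proof}

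The double Markov rule follows from an extremal argument, as in Theorem~\ref{th:maxent}.

\begin{lemma}\label{lem:DM}
Let $f\in\cS_\infty(N)$ satisfy $f(A;B\tc C)=f(A;C\tc B)=0$. Then $f$ has a double Markov extension for $A,B,C$ in $\cS_\infty$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of extensions $g\in\cS_\infty(Nz)$ of $f$ such that
\[
g(z\tc BC)=0,\qquad g(A;BC\tc z)=0.
\]
It is compact, and it contains the pull-back of $f$ in which $z$ is sent to $BC$. Choose $g\in\cK$ with $g(z)$ minimal. By symmetry between $B$ and $C$, it suffices to prove that $g(z\tc B)=0$.

Let $\tilde g\in\cS_\infty$ be a recombination of $g$ along $(N\setminus AB,\{z\},AB)$. It agrees with $g$ on the subsets of $N$ and of $ABz$, and $\tilde g(z;N\tc AB)=0$. We have $\tilde g(A;B\tc z)=g(A;B\tc z)=0$ and
\[
\tilde g(A;C\tc Bz)\leq\tilde g(Az;C\tc B)=f(A;C\tc B)+\tilde g(z;C\tc AB)=0.
\]
Hence $\tilde g(A;BC\tc z)=0$. Next,
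\[
\tilde g(z;A\tc B)=g(z;A\tc B)\leq g(Cz;A\tc B)=f(C;A\tc B)+g(z;A\tc BC)=0,
\]
where the last term vanishes because $g(z\tc BC)=0$. Together with $\tilde g(z;N\tc AB)=0$, this gives $\tilde g(z;N\tc B)=0$, that is,
\[
\tilde g(z\tc N)=\tilde g(z\tc B)=g(z\tc B).
\]
Now apply \eqref{eq:down} to $\tilde g$. The result satisfies $\tilde g^\downarrow(z\tc B)=0$ and $\tilde g^\downarrow(A;BC\tc z)=0$, so it belongs to $\cK$. Its value at $z$ is $g(z)-g(z\tc B)$, and minimality forces $g(z\tc B)=0$.
\end{proof}

This proves the closure statements in Theorem~\ref{th:all}. A derivation that starts from $f\in\cS_\infty$ can thus be carried out inside $\cS_\infty$, and its conclusion holds for $f$.

Finally, suppose that $\ell\geq0$ on $\cS_\infty(N)$ and let $\e>0$. The compact sets
\[
\{f\in\cS_T(N):\ f(N)=1,\ \ell(f)\leq-\e\}
\]
decrease with $T$ and have empty intersection, so one of them is empty. By homogeneity, $\ell(f)+\e f(N)\geq0$ on the corresponding cone $\cS_T(N)$. By Proposition~\ref{prop:S}(ii) this is a copy inequality. \qed

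\subsection{Linear programming bounds}
The same compactness argument applies to optimization problems with constraints.

\begin{corollary}\label{cor:LP}
Let $P$ be a closed set of polymatroids on $N$, and let $u:P\to\bbR$ have compact sublevel sets. Then, with $\inf\emptyset=+\infty$,
\[
\lim_{T\to\infty}\ \inf_{P\cap\cS_T}u=\inf_{P\cap\cS_\infty}u.
\]
In particular, the limit is at least as large as any lower bound on $u$ derived by the rules of Theorem~\ref{th:all}.
\end{corollary}

\begin{proof}
The infima increase with $T$ and are at most the right-hand side. If their limit is less than a real number $b$, then the compact sets $\{f\in P\cap\cS_T:u(f)\leq b\}$ are nonempty and decreasing, so they have a common point. The last claim follows from Theorem~\ref{th:all}.
\end{proof}

In secret sharing, $N$ consists of the participants and a secret $s$. The set $P$ is given by $f(s)=1$, together with $f(s\tc A)=0$ for qualified sets $A$ and $f(s\tc A)=1$ for unqualified ones. The objective $u(f)$ is the largest value $f(i)$ over the participants, and its sublevel sets are compact by subadditivity.

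\begin{remark}\label{rem:limit}
A derivation that uses only copies, pull-backs, binnings and Ahlswede--K\"orner extensions is valid on some $\cS_T$ with $T<\infty$, by Theorem~\ref{th:bin} and Lemma~\ref{lem:AK}. It therefore yields an exact copy inequality. In contrast, for every finite $T$ some member of $\cS_T$ satisfies the double Markov hypothesis and has no double Markov extension. This reflects the existence of essentially conditional inequalities \cite{MatInf,KR}, and it can be seen as follows.

Let $N=\{a,b,c,d\}$ and put
\[
\ell(f)=f(a;b\tc d)+f(c;d)-f(a;b),\qquad\sigma(f)=f(a;b\tc c)+f(a;c\tc b).
\]
If $f$ has a double Markov extension $g$ for $a,b,c$, then
\[
f(a;b)\leq g(a;z)\leq g(a;z\tc d)+g(z;d)\leq f(a;b\tc d)+f(c;d),
\]
so $\ell(f)\geq0$. If every $f\in\cS_T(N)$ with $\sigma(f)=0$ had such an extension, Lemma~\ref{lem:penalty} would give an information inequality $\ell+\lambda\sigma\geq0$.

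Now let $U,V,W$ be independent standard Gaussians, and take $a=U+V$, $b=U+\e W$, $c=U$ and $d=U+V+W$. Then
\[
\sigma=\frac12\log\frac{1+2\e^2}{1+\e^2}=O(\e^2),\qquad
\ell=\frac12\log\frac{(1-\e+\e^2)(1+2\e^2)}{1+\e^2}=-\frac\e2+O(\e^2).
\]
For $\e>0$ each term of $\ell$ and $\sigma$ is a difference of finite mutual informations, so it is the limit of its values under finer and finer finite quantizations. For small $\e$ this contradicts $\ell+\lambda\sigma\geq0$.
\end{remark}

\end{document}
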